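# Counting cacti one colour at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Goulden–Jackson formula counts coloured cacti with a given passport, or equivalently complex polynomials with prescribed critical values and multiplicities. We prove it by a direct double count. The colours are added one at a time to a rooted forest, and the number of ways to add a colour depends on the forest only through its number of roots. The resulting product telescopes. We also include short proofs of the Panov–Zvonkine theorems on large multiplicities in arbitrary genus.

## 1. The theorem and its earlier proofs

A *$k$-cactus* is a connected graph glued from oriented polygons coloured $1,\dots,k$. Polygons of the same colour are disjoint, and there are no cycles other than the polygons. We add 1-gons so that each vertex lies on exactly one polygon of each colour.

On the vertex set $[n]=\{1,\dots,n\}$, the polygons of colour $i$ are then the cycles of a permutation $\sigma_i$. A tuple $(\sigma_1,\dots,\sigma_k)$ is a cactus exactly when its *incidence graph*, which joins each polygon to its vertices, is a tree.

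The *passport* is the list $\lambda_1,\dots,\lambda_k$ of cycle types. Let $\ell_i$ be the number of parts of $\lambda_i$, including parts equal to 1. The incidence graph has $n+\sum\ell_i$ nodes and $kn$ edges. It is therefore a tree if and only if it is connected and

$$\sum_{i=1}^k (n-\ell_i)=n-1. \tag{1}$$

For a partition $\lambda$ with $a_j$ parts equal to $j$, put $|\mathrm{Aut}\,\lambda|=\prod_j a_j!$.

**Theorem 1 (Goulden–Jackson).** *Let $\lambda_1,\dots,\lambda_k$ be partitions of $n$ satisfying (1). The number of isomorphism classes of cacti with this passport, each weighted by the reciprocal of its number of symmetries, is*

$$H=n^{k-2}\prod_{i=1}^k\frac{(\ell_i-1)!}{|\mathrm{Aut}\,\lambda_i|}.$$

This is the main enumeration theorem of Panov and Zvonkine [6, Theorem 17], with a misprint corrected (see Section 3). By the Riemann existence theorem, $H$ is also the weighted number of polynomials of degree $n$, up to $z\mapsto az+b$, that have multiplicities $\lambda_1,\dots,\lambda_k$ over $k$ given points of $\mathbb C$ and no other finite critical values.

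**Earlier proofs.** Goulden and Jackson [4] used multivariate Lagrange inversion. Bousquet, Chauve, Labelle and Leroux [2] proved a form of that inversion formula bijectively and applied it to cacti. Lando and Zvonkine [5] computed degrees of the Lyashko–Looijenga map. Zagier [8] gave a short derivation from Frobenius's formula and the hook characters of $S_n$.

The simplest elementary proofs I know are the following two.

- Panov and Zvonkine [6] define a surgery that cuts a cactus, merges two polygons and leaves a mark. They invert it and apply it in two rounds, within colours and then between colours, counting the possible marks in each round.
- Bernardi and Morales [1, Section 5] use regluing to relate the counts for different passports, and so reduce to a special case that can be counted directly.

**What is new.** The contribution is the proof in Section 2, which I have not found in the literature. It counts the given passport directly. There is no surgery to define or invert, no comparison of passports and no special case to solve first. It uses neither generating functions, characters, determinants, the cycle lemma nor Cayley's formula.

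The idea of growing a rooted forest comes from Pitman's proof of Cayley's formula [7], which adds one edge at a time. For cacti, the obstacle is that polygons of the same colour must be disjoint, so the number of choices for one polygon depends on the earlier choices. Lemma 2 shows that this dependence disappears when a whole colour is added at once.

## 2. The proof

A *rooted forest* on $[n]$ is a directed graph with no directed cycle and at most one arrow leaving each vertex. Its *roots* are the vertices with no outgoing arrow. A new arrow $u\to v$ gives another rooted forest exactly when $u$ is a root other than the root of the tree containing $v$.

Given a partition $\lambda$ of $n$, fix a line of $n$ cells divided into blocks whose lengths are the parts of $\lambda$. A *row of shape $\lambda$* is a filling of these cells with $1,\dots,n$, each used once. The first entry of a block is its *head*. The row draws an arrow from every other entry of a block to the head of that block. If there are $\ell$ blocks, it draws $n-\ell$ arrows.

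**Lemma 2.** *Let $F$ be a rooted forest on $[n]$ with $t$ roots. Let $\lambda$ have $\ell$ parts, and suppose that $t'=t-(n-\ell)\ge1$. The number of rows of shape $\lambda$ whose arrows, added to $F$, give a rooted forest is*

$$n\,(\ell-1)!\,\frac{(t-1)!}{(t'-1)!}.$$

*Each of the resulting forests has $t'$ roots.*

**Proof.** The $n-t$ non-roots already have outgoing arrows, so they must be heads. Place them first. This leaves $\ell-(n-t)=t'$ blocks empty. Let $e$ be the total number of cells in the empty blocks.

Next fill the $t-e$ vacant cells of the other blocks from left to right, drawing the arrows as we go. At each moment the unplaced vertices are exactly the current roots. Exactly one of them is forbidden, namely the root of the tree containing the head of the block being filled. This gives $(t-1)(t-2)\cdots e$ choices, an empty product if $e=t$.

The remaining $e$ vertices are roots of different trees, so they can fill the empty blocks in any of $e!$ ways. Each placement of the non-roots therefore has

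$$(t-1)(t-2)\cdots e\cdot e!=e\,(t-1)!$$

completions.

The sum of $e$ over all placements counts placements together with a cell in an empty block. Choose the cell first, in $n$ ways. Then place the $n-t$ non-roots as heads among the other $\ell-1$ blocks, in $(\ell-1)!/(t'-1)!$ ways. Multiplying by $(t-1)!$ gives the formula. Each new arrow removes one root, which gives the last assertion. ∎

**Proof of Theorem 1.** We count in two ways the lists of $k$ rows, of shapes $\lambda_1,\dots,\lambda_k$, whose arrows together form a rooted tree on $[n]$. Let $R$ be their number.

First, add the rows one at a time to the forest with no arrows. After $i$ rows there are $t_i=n-\sum_{j\le i}(n-\ell_j)$ roots, so $t_0=n$ and $t_k=1$. By Lemma 2,

$$R=\prod_{i=1}^k n\,(\ell_i-1)!\,\frac{(t_{i-1}-1)!}{(t_i-1)!}=n^k\,(n-1)!\prod_{i=1}^k(\ell_i-1)!. \tag{2}$$

Second, read the blocks of row $i$ as the cycles of a permutation $\sigma_i$. The incidence graph is connected, so by (1) we obtain a cactus on $[n]$. Conversely, take a cactus on $[n]$ and a vertex $\rho$. Since the incidence graph is a tree, exactly one choice of heads makes the arrows a tree rooted at $\rho$: the head of each polygon must be its vertex nearest to $\rho$ in the incidence graph. It remains to assign the polygons to blocks of the right lengths, which can be done in $\prod_i|\mathrm{Aut}\,\lambda_i|$ ways.

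A cactus with $s$ symmetries has $n!/s$ distinct vertex labellings, so there are $n!\,H$ cacti on $[n]$. Hence

$$R=n!\,H\cdot n\cdot\prod_{i=1}^k|\mathrm{Aut}\,\lambda_i|. \tag{3}$$

Comparing (2) and (3) proves the theorem. ∎

**Example.** Take $n=4$, $\lambda_1=(2,2)$ and $\lambda_2=(2,1,1)$. All 24 first rows are allowed. The first row $(1\,2)(3\,4)$ draws $2\to1$ and $4\to3$. The allowed second rows are then

$$(1\,3)(2)(4),\qquad(3\,1)(2)(4),\qquad(2\,3)(1)(4),\qquad(4\,1)(2)(3),$$

and the four obtained by exchanging the last two blocks. So $R=24\cdot8$, and (3) gives $H=1/2$. Indeed, the only cactus is a chain of three 2-gons, and it has two symmetries.

## 3. Other forms of the formula

**Without 1-gons.** Let $X_i$ be $\lambda_i$ with its parts equal to 1 removed. Suppose $X_i$ has $m_i$ parts, with sum $s_i$. Then $\ell_i=n-s_i+m_i$ and $|\mathrm{Aut}\,\lambda_i|=(n-s_i)!\,|\mathrm{Aut}\,X_i|$, so

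$$H=n^{k-2}\prod_{i=1}^k\frac{(n-s_i+m_i-1)!}{(n-s_i)!\;|\mathrm{Aut}\,X_i|}. \tag{4}$$

With one polygon of each colour this is $n^{k-2}$, which is [6, Theorem 14].

In [6, Theorem 17] the ratio of factorials is printed, in our notation, as $(n-s_i)!/(n-s_i-m_i)!$. This is a misprint. For three 2-gons of different colours it gives 32, whereas the true number, also given by [6, Theorem 14], is 4.

**Factorizations.** Under (1), a fixed $n$-cycle has exactly $nH$ factorizations $\sigma_1\cdots\sigma_k$ with $\sigma_i$ of type $\lambda_i$. This is the permutation form of the result in [4], and it follows by the classical argument of Dénes [3].

If the product is an $n$-cycle, then the incidence graph is connected, so the tuple is a cactus. Conversely, in a cactus, write each cycle of length $d$ as a product of $d-1$ transpositions of its elements. These $n-1$ transpositions form a tree on $[n]$. Each in turn therefore joins two different cycles of the partial product, and the full product is an $n$-cycle. By conjugation, the $n!\,H$ cacti on $[n]$ are shared equally among the $(n-1)!$ cycles of length $n$.

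## 4. Arbitrary genus and large multiplicities

Panov and Zvonkine also prove an asymptotic theorem and a matrix integral formula [6, Theorems 8 and 21]. We include proofs for completeness; Section 2 does not depend on them. The ideas here are theirs. The one change is to mark an origin on every polygon, which removes all symmetry factors and gives exactly the pairings that occur in Wick's formula.

Fix $m\ge2$ labelled oriented polygons, not all of one colour. Polygon $v$ has colour $c(v)\in[k]$ and $n_v$ sides. A *constellation* is obtained by identifying corners, never two of the same colour. To obtain its surface, fill in the polygons, arrange those at each vertex in the cyclic order of their colours, and cap the remaining boundary with discs, called *faces*. Let $P(n_1,\dots,n_m)$ count connected constellations of genus $g\ge0$ with $p\ge1$ faces, weighted by the reciprocal of the number of symmetries.

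Now replace the polygons by circles of lengths $x_v$, meeting two at a time. Let $Q(x_1,\dots,x_m)$ be the volume of the corresponding space of gluings, with the same weighting. The measure is Lebesgue measure in the lengths of all arcs but one on each circle.

Finally, let $Z(N)$ be the sum of these volumes over all topological types without isolated circles, connected or not, each multiplied by $N^\chi$. Here $\chi$ is the Euler characteristic of the surface.

**Theorem 3 (Panov–Zvonkine).**

*(a) $P$ is a polynomial of degree $d=4g-4+m+2p$, and $Q$ is its homogeneous part of degree $d$.*

*(b) Let $A_i=X+Y_i$ for $i\in[k]$, where $X$ is a Hermitian $N\times N$ matrix and the $Y_i$ are skew-Hermitian with $\sum Y_i=0$. Give these matrices the Gaussian probability density proportional to*

$$\exp\Big(-\frac N2\Big[\frac{k}{k-1}\operatorname{tr}X^2-\sum_i\operatorname{tr}Y_i^2\Big]\Big).$$

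*For all positive $x_v$ and all integers $N\ge1$, the series $Z(N)$ converges and*

$$Z(N)=\mathbb E\prod_{v=1}^m\frac{N\operatorname{tr}\big(e^{x_vA_{c(v)}}-I\big)}{x_v}.$$

**Proof.** Mark one side of each polygon as its origin. This multiplies the weighted count by $\prod n_v$ and destroys all symmetries. Number the glued corners of polygon $v$ by $1,\dots,q_v$, starting from the origin, where $q_v\ge1$. The gluing defines a *pattern* $\pi$: a partition of the symbols $(v,j)$, $1\le j\le q_v$, into classes of size at least two, with distinct colours within each class. The pattern determines the surface and its number of faces.

A marked constellation is a pattern together with a choice of $q_v$ corners on each polygon $v$. For circles, the pattern is a pairing, and we choose positions $0<y_1<\dots<y_{q_v}<x_v$ instead. These positions fill a region of volume $x_v^{q_v}/q_v!$. The change from the $y_j$ to the arc lengths and the position of the origin has Jacobian $\pm1$. Thus

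$$P=\sum_{\pi}\prod_v\frac1{n_v}\binom{n_v}{q_v},\qquad Q=\sum_{\pi\text{ a pairing}}\ \prod_v\frac{x_v^{q_v-1}}{q_v!}, \tag{5}$$

where the sums run over connected patterns of genus $g$ with $p$ faces.

(a) Suppose $\pi$ has $V$ classes, and put $E=\sum q_v$. Euler's formula reads $V-E+m+p=2-2g$. The term of $P$ indexed by $\pi$ is therefore a polynomial of degree

$$E-m=d-(E-2V).$$

We have $E\ge2V$, with equality exactly for pairings. So the sums in (5) are finite, $\deg P\le d$, and the part of degree $d$ is $Q$.

To see that $Q\neq0$, glue the circles along a tree whose edges join different colours. Replace one contact by $2g+1$ consecutive contacts, in the same order on both circles. This gives genus $g$ and one face. Then double a contact $p-1$ times, each time creating a two-sided face.

(b) The matrix $X$ is independent of the $Y_i$, and the density gives

$$\mathbb E\,X_{ab}X_{rs}=\Big(1-\frac1k\Big)\frac{\delta_{as}\delta_{br}}N,\qquad \mathbb E\,(Y_i)_{ab}(Y_j)_{rs}=\Big(\frac1k-\delta_{ij}\Big)\frac{\delta_{as}\delta_{br}}N.$$

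Hence $\mathbb E\,(A_i)_{ab}(A_j)_{rs}=(1-\delta_{ij})\,\delta_{as}\delta_{br}/N$.

Wick's formula says that the expectation of a product of centred jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the expectations of the pairs. Apply it to $\prod_v\operatorname{tr}A_{c(v)}^{q_v}$, expanded with one matrix index for each arc. Only pairings that are patterns survive. Each of the $V$ pairs contributes $1/N$, and the Kronecker deltas leave one free index for each face. Since $E=2V$, a pairing with $f$ faces has $\chi=m-V+f$. Therefore

$$\mathbb E\prod_vN\operatorname{tr}A_{c(v)}^{q_v}=\sum_\pi N^{\chi(\pi)},$$

where $\pi$ runs over the pairing patterns with the given $q_v$, connected or not.

Multiply by $\prod_v x_v^{q_v-1}/q_v!$ and sum over all $q_v\ge1$. As in (5), the right side becomes $Z(N)$. The left side becomes the stated expectation by dominated convergence, since the partial sums are bounded by the integrable function $\prod_v N^2e^{x_v\|A_{c(v)}\|}/x_v$. ∎

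Cacti are the case $g=0$, $p=1$, in which $n=1+\sum_v(n_v-1)$. Suppose all $k$ colours occur. Taking the top-degree part of (4) gives the volume of the space of cacti glued from labelled circles:

$$Q=L^{k-2}\prod_{i=1}^k(L-L_i)^{m_i-1}.$$

Here $L_i$ is the total length of the $m_i$ circles of colour $i$, and $L=\sum L_i$. Dividing by the number of relabellings that preserve colour and length recovers [6, Theorems 10 and 13].
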